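\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,2}_0(\Omega)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[Noncoercive equations with natural growth]{Multiple solutions of
noncoercive elliptic equations with a vanishing or sign-changing natural
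growth term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain two bounded solutions of
$-\dv(A\nabla u)=\lambda cu+\mu|\nabla u|^2+h$, for small $\lambda>0$
and in every dimension, when $\mu\geq 0$ is allowed to vanish, and four
solutions for a class of sign-changing $\mu$. We also show that the
\emph{a priori} bound behind the earlier degree arguments fails in every
dimension $n\geq 3$, which answers a question of Souplet. The proofs use
a degree for obstacle problems.
\end{abstract}
\maketitle

%--------------------------------------------------------------------

\section{Introduction}
This paper concerns the Dirichlet problem
\begin{equation}
\label{eq:P}
\tag{$P_\lambda$}
\begin{cases}
-\dv[A(x)\nabla u]=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x)
&\quad\text{in $\Omega$}\,,\\
u=0&\quad\text{on $\partial\Omega$}\,,
\end{cases}
\end{equation}
on a bounded open set $\Omega\subseteq\R^n$ with Lipschitz boundary,
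under the following conditions:
{\itshape
\begin{enumerate}
\item[$(h_1)$]
$A$ is a measurable symmetric matrix with
$\nu|\xi|^2\leq A(x)\xi\cdot\xi\leq\beta|\xi|^2$ for some
$\nu,\beta>0$, $\mu\in L^\infty(\Omega)$, and $c,h\in L^q(\Omega)$ with
$\max\{1,n/2\}<q<\infty$;
\item[$(h_2)$]
problem $(P_0)$ has a solution $u_0$.
\end{enumerate}
}
Solutions are weak solutions in $X=\W\cap L^\infty(\Omega)$, with test
functions in $X$. They are continuous on $\overline\Omega$ (see
\cite[Chapters~4 and~9]{LU}). Condition $(h_2)$ holds, for instance, if
$\|\mu\|_\infty\|h\|_q$ is small (see \cite{FM,ADJT}).

For $\lambda c\leq 0$ one expects at most one solution. Sirakov
\cite{Si} noticed that this changes when $\lambda c>0$. Jeanjean and
Sirakov \cite{JS} found two solutions for small $\lambda>0$ when $A=I$
and $\mu$ is a positive constant, and asked about equations without a
variational reformulation. The case $\mu\geq\mu_1>0$ was settled by
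Arcoya, De Coster, Jeanjean and Tanaka \cite{ADJT} (see also
\cite{DJ,NS,RS}). Their argument rests on an \emph{a priori}
$L^\infty$-bound for the nonnegative solutions, with $\lambda$ away
from~$0$.

Much less is known if $\mu$ may vanish. Souplet \cite{So} considered
$A=I$, $c$ bounded and $\mu,c,h\geq 0$, assuming that
\begin{equation}
\label{eq:ball}
\text{$\mu\geq\eta$ and $c\geq\eta$ on some ball, for some $\eta>0$}\,.
\end{equation}
He proved the bound, and hence the existence of two solutions, for
$n\leq 2$. For $3\leq n\leq 5$ he needed further hypotheses, the main
one being that $\mu$ is uniformly positive on the support of~$c$. He
left open whether these hypotheses are technical, and what happens for
$n\geq 6$. De Coster, Fern\'andez and Jeanjean \cite{DFJ} then reached
every dimension and allowed sign changes, provided that $\mu\geq\mu_1>0$
and $c\geq0$ on a neighborhood of the support of $c^+$.

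Our first result settles the existence of large solutions of order
$1/\lambda$ for every $\mu\geq 0$. There is no restriction on $n$ or on
the signs of $c$ and $h$.

\begin{thm}
\label{thm:convex}
Let $(h_1)$ and $(h_2)$ hold and let $\mu\geq 0$. Then the following
assertions are equivalent:
\begin{enumerate}
\item[$(a)$]
for every sufficiently large $t$, there is no $u\in X$ with
\[
-\dv[A(x)\nabla u]=\mu(x)|\nabla u|^2+h(x)+t\,c(x)\,;
\]
\item[$(b)$]
there exist $\lambda_0,C>0$ such that, for every
$\lambda\in{]0,\lambda_0[}$, problem \eqref{eq:P} has two distinct
solutions $u_{\lambda,1},u_{\lambda,2}$ with
\[
\lim_{\lambda\to0}\|u_{\lambda,1}-u_0\|_\infty=0\,,\qquad
u_{\lambda,2}\geq u_0-1\,,\qquad
C^{-1}\leq\lambda\max u_{\lambda,2}\leq C\,.
\]
\end{enumerate}
Both assertions are true if there is a ball $B\subseteq\Omega$ with
$\essinf_B\mu>0$ and $\int_Bc^+\,dx>0$, in particular if
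\eqref{eq:ball} holds.
\end{thm}

The second result lets $\mu$ change sign where $c$ is positive. It
involves the condition:
{\itshape
\begin{enumerate}
\item[$(G)$]
there is a nonempty open set $G\subseteq\Omega$, with finitely many
connected components, such that $\mu\leq0$ a.e.\ outside $G$,
$\essinf_B\mu>0$ for every closed ball $B\subseteq G$, and $c^+$ has
positive integral on each component of $G$.
\end{enumerate}
}

\begin{thm}
\label{thm:sign}
Let $(h_1)$, $(h_2)$ and $(G)$ hold. Then assertion $(b)$ of
Theorem~\ref{thm:convex} is true.

If $-\mu$ satisfies $(G)$ as well, then $\lambda_0$ and $C$ can be
chosen so that \eqref{eq:P} has two more solutions
$u_{\lambda,3},u_{\lambda,4}$ for $\lambda\in{]0,\lambda_0[}$, with
$u_{\lambda,3}\leq u_0+1$ and
\[
-\lambda\min u_{\lambda,3}\,,\quad \lambda\max u_{\lambda,4}\,,\quad
-\lambda\min u_{\lambda,4}\ \in\ [C^{-1},C]\,.
\]
\end{thm}

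Thus there are four solutions if $c>0$, $\mu$ is continuous, and the
sets $\{\mu>0\}$ and $\{\mu<0\}$ are nonempty with finitely many
components. Nothing is required about their regularity or about the rate
at which $\mu$ vanishes.

Theorem~\ref{thm:convex} cannot be reached along the lines of
\cite{ADJT,So,DFJ}, because the \emph{a priori} bound is false.

\begin{thm}
\label{thm:counter}
Let $n\geq3$, let $\Omega$ be smooth and connected, and let $A=I$ and
$c=h=1$. Let $0<\Lambda_1<\Lambda_2<\lambda_1(\Omega)$, where
$\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$.

Then there is a union $E\subseteq\Omega$ of disjoint balls such that,
for $\mu=\chi_E$, condition $(h_2)$ holds and, for every
$\lambda\in[\Lambda_1,\Lambda_2]$, problem \eqref{eq:P} has a sequence
of positive solutions which is unbounded in $L^\infty(\Omega)$.

If $n\geq4$, one may require either that $\overline E\subseteq\Omega$,
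or that the conclusion hold for every $\lambda\in{]0,\Lambda_2]}$. If
$n\geq5$, one may require both.
\end{thm}

Together with \cite[Theorem~1]{So}, this shows that \eqref{eq:ball}
yields the bound exactly for $n\leq2$. Together with
\cite[Theorem~4]{So}, it shows that for compactly supported $\mu$ the
exact range is $n\leq3$. On the other hand, Souplet's additional
hypothesis turns out to suffice in every dimension
(Remark~\ref{rem:souplet}).

\begin{rem}
If $h\geq0$, then $u_{\lambda,1},u_{\lambda,2}\geq0$ for small $\lambda$
(Remark~\ref{rem:pos}). Hence, for $h=0$, the second part of
Theorem~\ref{thm:sign} gives three nontrivial solutions: one
nonnegative, one nonpositive and one sign-changing.
\end{rem}

Theorems~\ref{thm:convex} and~\ref{thm:sign} concern small $\lambda$.
They do not describe a global branch, as \cite{ADJT,DJ,DFJ} do under
their hypotheses. We also leave open the case of a sign-changing $\mu$
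which satisfies only \eqref{eq:ball}.

The method comes from Degiovanni and Pluda \cite{DP}. They replace an
equation with natural growth by a variational inequality with two
bounded obstacles, attach an index to the open and closed parts of its
solution set, and count. In their problem the obstacles are a sub- and a
supersolution. Here no large supersolution is available, so we place the
obstacles beyond the height $T/\lambda$ and show that, for a well chosen
$T$, no solution has exactly that height. Higher solutions may exist,
but they do not affect the count. The main new point is that for
$\mu\geq0$ only countably many $T$ arise from blow-up
(Proposition~\ref{prop:levels}). Our exponential test functions are in
the tradition of \cite{BMP}. The normalization $u-\max u$ is that of the
ergodic limit \cite{Po}, and the density in Lemma~\ref{lem:dual} is an
analogue of the Mather measures obtained by convex duality in
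\cite{IMT}.

%--------------------------------------------------------------------

\section{Topological degree for variational inequalities with constant
obstacles}
\label{sect:degree}
For $u\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ and $v\in X$, put
\[
\langle F(u),v\rangle=\int_\Omega\bigl[A\nabla u\cdot\nabla v
-\mu|\nabla u|^2v-hv\bigr]\,dx\,,
\]
so that \eqref{eq:P} reads $F(u)=\lambda cu$. Inequalities such as
$F(u)\leq f$ are tested on nonnegative $v\in X$. Given $R>0$ and
$f\in L^q(\Omega)$, we write $K_R=\{u\in X:\|u\|_\infty\leq R\}$ and
introduce the problem
\begin{equation}
\label{eq:vi}
u\in K_R\,,\qquad
\langle F(u),v-u\rangle\geq\int_\Omega f\,(v-u)\,dx
\quad\text{for every $v\in K_R$}\,.
\end{equation}
A solution of $F(u)=f$ in $K_R$ satisfies \eqref{eq:vi}. Conversely, a
solution of \eqref{eq:vi} with $\|u\|_\infty<R$ satisfies $F(u)=f$.

\begin{defn}
Let $P$ be a compact metric space. An \emph{admissible family} is a
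function $g_t(x,s,\xi)$, measurable in $x\in\Omega$ and continuous in
$(s,\xi,t)\in\R\times\R^n\times P$, such that for every $r>0$ there is
$\alpha_r\in L^q(\Omega)$ with $|g_t(x,s,\xi)|\leq\alpha_r(x)$ whenever
$|s|\leq r$.
\end{defn}

For such a family and a fixed $R$, let $\widehat Z^{tot}$ be the set of
pairs $(u,t)$ satisfying \eqref{eq:vi} with $f=g_t(x,u,\nabla u)$,
endowed with the topology of $\W\times P$. When there is no parameter we
write $Z^{tot}$. We shall use the following particular case of
\cite[Theorems~4.1, 5.6, 5.7, 5.8 and~5.10]{DP}.

\begin{thm}
\label{thm:DP}
The set $\widehat Z^{tot}$ is compact. Moreover, an integer $\ind(Z)$ is
attached to each open and closed subset $Z$ of $Z^{tot}$, in such a way
that:
\begin{enumerate}
\item[$(a)$] $\ind(\emptyset)=0$ and $\ind(Z^{tot})=1$;
\item[$(b)$] $\ind(Z\cup Z')=\ind(Z)+\ind(Z')$ if $Z\cap Z'=\emptyset$;
\item[$(c)$] if $P=[0,1]$ and $\widehat Z$ is open and closed in
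$\widehat Z^{tot}$, the index of $\{u:(u,t)\in\widehat Z\}$, relative to
$g_t$, does not depend on $t$.
\end{enumerate}
\end{thm}

%--------------------------------------------------------------------

\section{Solutions with right hand side bounded in $L^q$}
\label{sect:estimates}
In this section only $(h_1)$ and $(h_2)$ are assumed. We always take
$R>\|u_0\|_\infty$, and we put
\[
b=2\mu\nabla u_0\,,\qquad \gamma=1+\frac{\|\mu\|_\infty}{\nu}\,,\qquad
M_\pm(u)=\|(u-u_0)^\pm\|_\infty\,.
\]
Reversing the signs of $u,u_0,\mu,h,f$ turns each statement about $M_+$
into one about $M_-$. We also fix $r\in{]2q',\infty[}$ such that $\W$ is
compactly embedded in $L^r(\Omega)$.

\begin{lem}
\label{lem:compact}
The operator $v\mapsto v\nabla u_0$ is compact from $\W$ into
$L^2(\Omega;\R^n)$.
\end{lem}
\begin{proof}
Given $\eps>0$, choose $\psi\in C^1(\overline\Omega)$ with
$\|u_0-\psi\|_\infty\leq\eps$. Let $v\in C_c^\infty(\Omega)$ and
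$N=\|v\nabla u_0\|_2$. Testing $F(u_0)=0$ with $(u_0-\psi)v^2$, we find
\[
\nu N^2\leq\beta\|\nabla\psi\|_\infty N\|v\|_2
+2\eps\beta N\|\nabla v\|_2+\eps\|\mu\|_\infty N^2
+\eps\|h\|_q\|v\|_{2q'}^2\,.
\]
For small $\eps$ this gives
$N^2\leq C\eps\|\nabla v\|_2^2+C_\eps\|v\|_2^2$, with $C$ independent
of~$\eps$. The inequality extends to $\W$ by density, and Rellich's
theorem completes the proof.
\end{proof}

Since the squares of the elements of a compact subset of $L^2$ are
equi-integrable, there is $\sigma_0>0$ such that
\begin{equation}
\label{eq:small}
\|\chi_E\,v\,b\|_2\leq\frac\nu2\,\|\nabla v\|_2
\qquad\text{whenever $v\in\W$ and $|E|\leq\sigma_0$}\,.
\end{equation}

\begin{defn}
For $g\in L^q(\Omega)$, let $\E(g)$ be the set of functions $W\in\W$
with $0\leq W\leq1$ such that, for every $t\geq0$, the function
$v=(W-t)^+$ satisfies
\begin{equation}
\label{eq:E}
\nu\int_\Omega|\nabla v|^2\,dx\leq
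\int_\Omega v\,b\cdot\nabla v\,dx+\int_\Omega gv\,dx\,.
\end{equation}
\end{defn}

\begin{lem}
\label{lem:E}
The classes $\E(g)$ have the following properties:
\begin{enumerate}
\item[$(a)$]
if $W_k\in\E(g_k)$ and $g_k\rightharpoonup g$ in $L^q(\Omega)$, then a
subsequence of $(W_k)$ converges, weakly in $\W$ and a.e., to some
$W\in\E(g)$, and along it $\|W_k\|_\infty\to\|W\|_\infty$;
\item[$(b)$]
for every $\delta>0$ there is $\eps>0$ such that $W\in\E(g)$ and
$\|g^+\|_q\leq\eps$ imply $\|W\|_\infty<\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ The case $t=0$ of \eqref{eq:E} gives
$\nu\|\nabla W_k\|_2^2\leq\|b\|_2\|\nabla W_k\|_2+\|g_k\|_1$. Hence a
subsequence converges weakly and a.e.\ to some $W$. By
Lemma~\ref{lem:compact} and weak lower semicontinuity, \eqref{eq:E}
passes to the limit. Clearly $\|W\|_\infty\leq\liminf_k\|W_k\|_\infty$.

Now let $t_0>\|W\|_\infty$ and $a_k(t)=|\{W_k>t\}|$, so that
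$a_k(t_0)\to0$. For $k$ large and $t\geq t_0$, by \eqref{eq:small} the
function $v=(W_k-t)^+$ satisfies
\[
\|v\|_r^2\leq C\|\nabla v\|_2^2\leq C\|v\|_{q'}
\leq C\|v\|_r\,a_k(t)^{1/q'-1/r}\,.
\]
Thus $a_k(t')\leq C(t'-t)^{-r}a_k(t)^{r/q'-1}$ for $t'>t\geq t_0$. As
$r/q'-1>1$, Stampacchia's lemma \cite[Lemme~4.1]{St} gives
$\|W_k\|_\infty\leq t_0+C\,a_k(t_0)^{1/q'-2/r}$. Therefore
$\limsup_k\|W_k\|_\infty\leq t_0$.

$(b)$ Since $\E(g)\subseteq\E(g^+)$, by $(a)$ it suffices to show that
$\E(0)=\{0\}$. We argue as in \cite[Theorem~8.1]{GT}. If $W\in\E(0)$ and
$W\neq0$, choose $t\in{]0,\|W\|_\infty[}$ such that
$E=\{t<W<\|W\|_\infty\}$ has measure at most $\sigma_0$. The gradient of
$v=(W-t)^+$ vanishes a.e.\ outside $E$. So \eqref{eq:E} and
\eqref{eq:small} force $v=0$, which is absurd.
\end{proof}

\begin{lem}
\label{lem:exp}
Let $u\in X$ satisfy either \eqref{eq:vi} or $F(u)\leq f$, with
$f\in L^q(\Omega)$. Put $y=(u-u_0)^+$, $M=M_+(u)$ and
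$W=e^{-\gamma M}(e^{\gamma y}-1)$. Then
\[
W\in\E\bigl(\gamma f e^{\gamma(y-M)}\chi_{\{y>0\}}\bigr)\,,\qquad
\|W\|_\infty=1-e^{-\gamma M}\,.
\]
\end{lem}
\begin{proof}
Let $v=(W-t)^+$ and $\theta=\gamma e^{\gamma(y-M)}$, so that
$\nabla W=\theta\nabla y$. We have $0\leq\theta v\leq\gamma^2y$. If
$u\in K_R$, it follows that $u-\gamma^{-2}\theta v\in K_R$. In both
cases, therefore,
$\langle F(u),\theta v\rangle\leq\int_\Omega f\theta v\,dx$. Subtracting
$\langle F(u_0),\theta v\rangle=0$, we obtain
\[
\int_\Omega\bigl[A\nabla v\cdot\nabla v
+\theta v\,(\gamma A\nabla y\cdot\nabla y-\mu|\nabla y|^2)\bigr]\,dx
\leq\int_\Omega\bigl[v\,b\cdot\nabla v+f\theta v\bigr]\,dx\,.
\]
The term in parentheses is nonnegative by the choice of $\gamma$.
\end{proof}

\begin{prop}
\label{prop:stab}
The solutions of \eqref{eq:vi} have the following properties:
\begin{enumerate}
\item[$(a)$]
for every $\delta>0$ there is $\eps(\delta)>0$, independent of $R$ and
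$f$, such that
\begin{align*}
\|f^+\chi_{\{u>u_0\}}\|_q\leq\eps(\delta)&\ \Longrightarrow\
M_+(u)<\delta\,,\\
\|f^-\chi_{\{u<u_0\}}\|_q\leq\eps(\delta)&\ \Longrightarrow\
M_-(u)<\delta\,;
\end{align*}
\item[$(b)$]
for every admissible family, the functions $(u,t)\mapsto M_\pm(u)$ are
continuous on $\widehat Z^{tot}$.
\end{enumerate}
\end{prop}
\begin{proof}
By symmetry it is enough to treat $M_+$. Assertion $(a)$ follows from
Lemmas~\ref{lem:exp} and~\ref{lem:E}$(b)$. For $(b)$, let
$(u_k,t_k)\to(u,t)$ in $\widehat Z^{tot}$ and take any subsequence with
$M_+(u_k)\to M$. Apply Lemma~\ref{lem:E}$(a)$ to the functions $W_k$
given by Lemma~\ref{lem:exp}. Their limit is
$e^{-\gamma M}(e^{\gamma(u-u_0)^+}-1)$, and its $L^\infty$-norm is
$1-e^{-\gamma M}$. Hence $M_+(u)=M$.
\end{proof}

We can now apply the degree directly to equations.

\begin{prop}
\label{prop:cont}
Let $(g_t)_{t\in[0,1]}$ be admissible and let
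$\rho_\pm:[0,1]\to[0,R-\|u_0\|_\infty[$ be continuous. Define
\[
Z_t=\bigl\{u\in X:\ F(u)=g_t(x,u,\nabla u)\,,\
M_+(u)\leq\rho_+(t)\,,\ M_-(u)\leq\rho_-(t)\bigr\}\,,
\]
and suppose that both inequalities are strict for all $t$ and all
$u\in Z_t$. Then $\ind(Z_t)$ is defined and does not depend on $t$. It
equals $1$ if $g_0=0$, and $0$ if $Z_1=\emptyset$.
\end{prop}
\begin{proof}
A pair $(u,t)\in\widehat Z^{tot}$ with $M_\pm(u)\leq\rho_\pm(t)$ has
$\|u\|_\infty<R$, so that $u\in Z_t$. By
Proposition~\ref{prop:stab}$(b)$, the set of these pairs is open and
closed in $\widehat Z^{tot}$, and Theorem~\ref{thm:DP}$(c)$ applies. If
$g_0=0$, Proposition~\ref{prop:stab}$(a)$ shows that $u_0$ is the only
solution of the variational inequality at $t=0$. The last assertion now
follows from Theorem~\ref{thm:DP}$(a)$.
\end{proof}

From now on, $\sigma>0$ is a number such that
\begin{equation}
\label{eq:sigma}
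\sigma\,\|c\|_q\,(1+\|u_0\|_\infty)\leq\eps(1)\,.
\end{equation}

\begin{prop}
\label{prop:small}
For $0\leq\lambda\leq\sigma$, every solution $u$ of \eqref{eq:P}
satisfies
\begin{equation}
\label{eq:gap}
\lambda M_+(u)\leq\sigma\ \Longrightarrow\ M_+(u)<1\,,\qquad
\lambda M_-(u)\leq\sigma\ \Longrightarrow\ M_-(u)<1\,.
\end{equation}
The set $Y_\lambda$ of solutions with $\|u-u_0\|_\infty<1$ has index $1$
whenever $R>\|u_0\|_\infty+1$, and
$\sup_{u\in Y_\lambda}\|u-u_0\|_\infty\to0$ as $\lambda\to0$.
\end{prop}
\begin{proof}
On $\{u>u_0\}$ we have
$|\lambda cu|\leq\lambda|c|(M_+(u)+\|u_0\|_\infty)$, and similarly on
$\{u<u_0\}$. So Proposition~\ref{prop:stab}$(a)$ gives \eqref{eq:gap}
and the last assertion. By \eqref{eq:gap},
Proposition~\ref{prop:cont} applies to $g_t=t\lambda c(x)s$ and
$\rho_\pm=1$.
\end{proof}

\begin{rem}
\label{rem:pos}
Let $h\geq0$ and let $u\geq u_0-1$ solve \eqref{eq:P} with $\lambda>0$.
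The test function $u^-e^{\gamma u^-}$ gives
$\nu\|\nabla u^-\|_2^2\leq
\lambda e^{\gamma(1+\|u_0\|_\infty)}\|c\|_q\|u^-\|_{2q'}^2$.
Hence $u\geq0$ if $\lambda$ is small.
\end{rem}

We turn to unbounded sequences. They stay within a bounded distance of
their maxima, pointwise, on a set of positive measure.

\begin{lem}
\label{lem:plateau}
There is $\eps_0>0$ with the following property. Let $u_k\in X$ satisfy
$F(u_k)\leq f_k$, with $f_k\rightharpoonup f$ in $L^q(\Omega)$ and
$M_k:=M_+(u_k)\to\infty$. Then a subsequence of $(u_k-M_k)$ converges
a.e.\ to some $w:\Omega\to[-\infty,+\infty[$, and the set
$D=\{w>-\infty\}$ satisfies
\[
\|f^+\chi_D\|_q\geq\eps_0\,.
\]
In particular $|D|>0$.
\end{lem}
\begin{proof}
Let $y_k$ and $W_k$ be as in Lemma~\ref{lem:exp}. By
Lemma~\ref{lem:E}$(a)$ we may assume that $W_k\to W$ a.e., with
$\|W\|_\infty=1$. Both $e^{\gamma(u_k-u_0-M_k)}$ and
$e^{\gamma(y_k-M_k)}\chi_{\{y_k>0\}}$ differ from $W_k$ by at most
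$e^{-\gamma M_k}$. The first fact gives $w=u_0+\gamma^{-1}\log W$ and
$D=\{W>0\}$. The second gives $W\in\E(\gamma fW)$. It remains to apply
Lemma~\ref{lem:E}$(b)$ with $\delta=1$.
\end{proof}

\begin{defn}
A sequence $(u_k)$ in $X$ is a \emph{blow-up sequence}, with
\emph{source} $f$ and \emph{plateau} $D$, if $F(u_k)=f_k$,
$f_k\rightharpoonup f$ in $L^q(\Omega)$, $M_k=M_+(u_k)\to\infty$,
$u_k-M_k\to w$ a.e.\ and $D=\{w>-\infty\}$.
\end{defn}

For a blow-up sequence we shall repeatedly use that
\begin{equation}
\label{eq:flat}
\lambda_k\to0\,,\quad\lambda_kM_k\to T\qquad\Longrightarrow\qquad
\lambda_ku_k\to T\quad\text{a.e.\ in $D$}\,.
\end{equation}

\begin{lem}
\label{lem:local}
Let $\phi\in C_c^\infty(\Omega)$ and let $\mu\geq\eta>0$ a.e.\ on the
support of $\phi$. There is a constant $C_\phi$ such that, if $u\in X$,
$f\in L^q(\Omega)$ and $F(u)\geq f$, then
\[
\frac\eta2\int_\Omega|\nabla u|^2\phi^2\,dx
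+\int_\Omega f\phi^2\,dx\leq C_\phi\,.
\]
\end{lem}
\begin{proof}
Test with $\phi^2$ and use
$2\phi A\nabla u\cdot\nabla\phi\leq\frac\eta2|\nabla u|^2\phi^2
+\frac{2\beta^2}{\eta}|\nabla\phi|^2$.
\end{proof}

If $U\subseteq\Omega$ is open and $\int_Uc^+\,dx>0$, there exists
$\phi\in C_c^\infty(U)$ with $\int_\Omega c\phi^2\,dx>0$. It is enough
to approximate $\chi_{U\cap\{c>0\}}$ in $L^{2q'}(U)$.

%--------------------------------------------------------------------

\section{Proof of Theorem~\ref{thm:convex}}
Here $\mu\geq0$, so $F$ is concave. Consequently the set
\[
\cS_0=\{g\in L^q(\Omega):\ F(z)\geq g\text{ for some $z\in X$}\}
\]
is convex. Its closure $\cS$ in $L^q(\Omega)$ is weakly closed, and
hence contains the source of every blow-up sequence.

Moreover $\cS$ contains a constant $\tau_0>0$. Indeed, take
$R=\|u_0\|_\infty+2$ and $f=\tau_0$ with $\|\tau_0\|_q\leq\eps(1)$.
Problem \eqref{eq:vi} has a solution $u$ by Theorem~\ref{thm:DP}$(a)$.
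Proposition~\ref{prop:stab}$(a)$ gives $\|u\|_\infty<R$, so that
$F(u)=\tau_0$.

The first step is to show that $\cS$ splits as a product along any
plateau.

\begin{lem}
\label{lem:glue}
Let $D$ be the plateau of a blow-up sequence and let $g,g'\in\cS$. Then
\[
g'\chi_D+g\chi_{\Omega\setminus D}\in\cS\,.
\]
\end{lem}
\begin{proof}
We recall a form of Kato's inequality. If
$z_1,z_2\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$, $F(z_i)\geq g_i$ and
$E=\{z_2<z_1\}$, then
\begin{equation}
\label{eq:kato}
F(\min\{z_1,z_2\})\geq g_2\chi_E+g_1\chi_{\Omega\setminus E}\,.
\end{equation}
To see this, let $v\in X$ with $v\geq0$ and
$\zeta=\min\{(z_1-z_2)^+/\delta,1\}$. Test the two inequalities with
$(1-\zeta)v$ and $\zeta v$ respectively, and add. The terms containing
$\nabla\zeta$ sum to
$\int_\Omega vA\nabla(z_2-z_1)\cdot\nabla\zeta\,dx\leq0$. Dropping them
and letting $\delta\to0$, we get \eqref{eq:kato}.

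By density we may assume that $F(z)\geq g$ and $F(z')\geq g'$ with
$z,z'\in X$. Let $(u_k)$ be the blow-up sequence, $\eps\in{]0,1[}$,
$L>0$, and
\[
z_1=(1-\eps)z+\eps u_k\,,\qquad z_2=z'+\eps M_k-L\,.
\]
Then $F(z_1)\geq(1-\eps)g+\eps f_k$ and $F(z_2)\geq g'$. Also
$\min\{z_1,z_2\}\in X$ as soon as $\eps M_k\geq L$. By \eqref{eq:kato},
\[
g'\chi_{E_k}+[(1-\eps)g+\eps f_k]\chi_{\Omega\setminus E_k}\in\cS_0\,,
\quad\text{where }
E_k=\{\eps(u_k-M_k)+L>z'-(1-\eps)z\}\,.
\]
Almost every point outside $D$ eventually lies outside $E_k$. Almost
every point where $\eps w+L>\|z\|_\infty+\|z'\|_\infty$ eventually lies
in $E_k$. Thus $\limsup_k|E_k\triangle D|\to0$ as $L\to\infty$. It
follows that the distance of $g'\chi_D+g\chi_{\Omega\setminus D}$ from
$\cS_0$ is at most $\eps\sup_k\|f_k-g\|_q$, and $\eps$ is arbitrary.
\end{proof}

\begin{lem}
\label{lem:dual}
For every blow-up sequence with source $f$ and plateau $D$, there is
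$m\in L^{q'}(\Omega)\setminus\{0\}$ such that $m\geq0$, $m=0$ outside
$D$, and
\[
\int_\Omega mg\,dx\leq\int_\Omega mf\,dx
\qquad\text{for every $g\in\cS$}\,.
\]
\end{lem}
\begin{proof}
Let $g\in\cS_0$, with $F(z)\geq g$, and let $\rho\geq0$. Put
$v_k=(1+\rho)u_k-\rho z$. Since $u_k$ is a convex combination of $v_k$
and $z$, concavity gives $F(v_k)\leq f_k+\rho(f_k-g)$. The numbers
$M_+(v_k)-(1+\rho)M_k$ are bounded, so
$v_k-M_+(v_k)-(1+\rho)(u_k-M_k)$ is bounded in $L^\infty(\Omega)$.
Therefore Lemma~\ref{lem:plateau}, applied to $(v_k)$, produces the same
set $D$ and shows that
\[
\bigl\|\bigl(f+\rho(f-g)\bigr)^+\chi_D\bigr\|_q\geq\eps_0\,.
\]
In other words, the convex subset
$\{f+\rho(f-g):\rho\geq0,\ g\in\cS_0\}$ of $L^q(D)$ does not meet the
open convex set $\mathcal O=\{V:\|V^+\|_{L^q(D)}<\eps_0\}$. The
Hahn--Banach theorem yields $m\in L^{q'}(D)\setminus\{0\}$ with
\[
\int_DmV\,dx\leq\int_Dm\,[f+\rho(f-g)]\,dx
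\qquad\text{for all $V\in\mathcal O$, $\rho\geq0$, $g\in\cS_0$}\,.
\]
As $\mathcal O$ contains all nonpositive functions, we have $m\geq0$.
Taking $V=0$ and letting $\rho\to\infty$, we obtain the required
inequality on $\cS_0$, hence on $\cS$.
\end{proof}

\begin{defn}
A number $T>0$ is a \emph{blow-up level} if there is a blow-up sequence
whose source equals $Tc$ a.e.\ on its plateau.
\end{defn}

\begin{prop}
\label{prop:levels}
The set of blow-up levels is at most countable. If $T$ is a blow-up
level, then $tc\notin\cS$ for every $t>T$.
\end{prop}
\begin{proof}
For each level $T$ choose a corresponding sequence, with source $f_T$
and plateau $D_T$, and let $m_T$ be given by Lemma~\ref{lem:dual}. The
choice $g=\tau_0$ shows that $\int_\Omega m_Tc\,dx>0$. If $tc\in\cS$,
the choice $g=tc$ then gives $t\leq T$.

Now let $T<T'$ be two levels and let $g\in\cS$. By
Lemma~\ref{lem:glue}, the function
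$g\chi_{D_{T'}}+f_T\chi_{\Omega\setminus D_{T'}}$ belongs to $\cS$.
Inserting it in Lemma~\ref{lem:dual}, we find
\[
\int_{D_{T'}}m_T\,g\,dx\leq T\int_{D_{T'}}m_T\,c\,dx\,.
\]
For $g=f_{T'}$ the left hand side is $T'\int_{D_{T'}}m_Tc\,dx$, so
$\int_{D_{T'}}m_Tc\,dx\leq0$. Then $g=\tau_0$ shows that $m_T=0$ a.e.\
in $D_{T'}$. In particular $m_Tm_{T'}=0$ a.e.

Thus the sets $\{m_T>0\}$ have positive measure and are pairwise
disjoint up to null sets. Such a family is at most countable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose that $(a)$ holds. By Proposition~\ref{prop:levels} we can fix
$T>0$ which is not a blow-up level and for which $F(u)=Tc$ has no
solution. We check that, for small $\lambda>0$,
Proposition~\ref{prop:cont} applies to
\[
g_t=c(x)(\lambda s+tT)\,,\qquad \rho_+(t)=\frac{(1-t)T}{\lambda}\,,
\qquad\rho_-(t)=\frac T\lambda\,,\qquad
R=\|u_0\|_\infty+\frac T\lambda+2\,.
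\]
If $\lambda\leq1$ and $u\in Z_t$, then
$|g_t(x,u)|\leq(2T+\|u_0\|_\infty)|c|$. Since $\mu\geq0$, the linear
maximum principle gives
\begin{equation}
\label{eq:below}
M_-(u)\leq C_1\,,
\end{equation}
with $C_1$ independent of $\lambda$ and $t$. So $M_-(u)<\rho_-(t)$ for
small $\lambda$.

Suppose that $F(u_k)=c(\lambda_ku_k+t_kT)$, with $\lambda_k\to0^+$,
$t_k\to t$, $\lambda_kM_-(u_k)\leq T$ and
\[
\lambda_kM_+(u_k)=(1-t_k)T\,.
\]
If $(M_+(u_k))$ is bounded, then $t=1$ and, by \eqref{eq:below}, $(u_k)$
is bounded in $L^\infty(\Omega)$. We use the compactness in
Theorem~\ref{thm:DP}, with parameter $(\lambda,t)\in[0,1]^2$ and
obstacles beyond $\sup_k\|u_k\|_\infty$. It provides a solution of
$F(u)=Tc$, which is impossible. If $(M_+(u_k))$ is unbounded,
Lemma~\ref{lem:plateau} lets us extract a blow-up sequence. By
\eqref{eq:flat} its source on the plateau is $c\,[(1-t)T+tT]=Tc$, which
is impossible too. Hence $M_+(u)<\rho_+(t)$ on $Z_t$, for all $t$, when
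$\lambda$ is small.

Since $\rho_+(1)=0$, the set $Z_1$ is empty, and therefore
$\ind(Z_0)=0$. For $\lambda<\min\{\sigma,T\}$, the set $Z_0$ contains
$Y_\lambda$, which has index $1$. Thus
\[
\ind(Y_\lambda)=1\,,\qquad\ind(Z_0\setminus Y_\lambda)=-1\,,
\]
and we can pick $u_{\lambda,1}\in Y_\lambda$ and
$u_{\lambda,2}\in Z_0\setminus Y_\lambda$. By \eqref{eq:below} and
\eqref{eq:gap} we have $M_-(u_{\lambda,2})<1$ for small $\lambda$. Then
$M_+(u_{\lambda,2})\geq1$, and \eqref{eq:gap} gives
$\sigma<\lambda M_+(u_{\lambda,2})<T$. As
$|\max u-M_+(u)|\leq\|u_0\|_\infty$, assertion $(b)$ follows.

Conversely, suppose that $(b)$ holds. By Lemma~\ref{lem:plateau} there
are $\lambda_k\to0$ such that $(u_{\lambda_k,2})$ is a blow-up sequence
with $\lambda_kM_k\to T>0$. By \eqref{eq:flat}, $T$ is a blow-up level,
and Proposition~\ref{prop:levels} gives $(a)$.

Finally, let $B$ be a ball as in the statement and take
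$\phi\in C_c^\infty(B)$ with $\int_\Omega c\phi^2\,dx>0$. If $F(u)=tc$,
Lemma~\ref{lem:local} gives $t\int_\Omega c\phi^2\,dx\leq C_\phi$. So
$(a)$ holds.
\end{proof}

%--------------------------------------------------------------------

\section{Proof of Theorem~\ref{thm:sign}}
Let $G_+$ be the set given by $(G)$. If $-\mu$ satisfies $(G)$, let
$G_-$ be the corresponding set; otherwise put $G_-=\emptyset$. The open
sets $G_+$ and $G_-$ are disjoint. Concavity is now lost, and the next
lemma takes its place.

\begin{lem}
\label{lem:component}
The plateau of a blow-up sequence contains, up to a null set, a
connected component of $G_+$.
\end{lem}
\begin{proof}
Let $B$ be a ball with $\overline B\subseteq G_+$, and let $a_k$ be the
mean of $u_k$ on $B$. By Lemma~\ref{lem:local}, $(\nabla u_k)$ is
bounded in $L^2(B)$, so a subsequence of $(u_k-a_k)$ has a finite limit
a.e.\ in $B$. If $|B\cap D|>0$, then $(a_k-M_k)$ has a finite limit
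along this subsequence, whence $|B\setminus D|=0$. By connectedness, it
is therefore enough to exclude that $|G_+\cap D|=0$.

Suppose that this is the case, and fix $L>0$. For large $k$ the function
$p_k=(u_k-M_k+L)^+$ belongs to $X$, and $p_k\leq L+\|u_0\|_\infty$. The
test function $p_ke^{\gamma p_k}$ shows that $(p_k)$ is bounded in $\W$.
Hence it converges, weakly and a.e., to $p=(w+L)^+$. Now test with
$p_k\theta_k$, where $\theta_k=e^{\gamma(p_k-p)}$. We get
\[
\int_\Omega Q_k\nabla p_k\cdot\nabla p_k\,dx
=\gamma\int_\Omega p_k\theta_kA\nabla p_k\cdot\nabla p\,dx
+\int_\Omega(h+f_k)p_k\theta_k\,dx\,,
\]
where $Q_k=\theta_k[A+p_k(\gamma A-\mu I)]$. These matrices are
positive, uniformly bounded and convergent a.e.\ to
$A+p(\gamma A-\mu I)$. By weak lower semicontinuity,
\[
\int_\Omega\bigl[A\nabla p\cdot\nabla p-\mu\,p\,|\nabla p|^2\bigr]\,dx
\leq\int_\Omega(h+f)p\,dx\,.
\]
Since $p=0$ a.e.\ in $G_+$, we have $\mu p\leq0$. Thus $\|\nabla p\|_2$,
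and with it $\|p\|_2$, is bounded independently of $L$. This is absurd,
because $|D|>0$ and $p\to+\infty$ in $D$ as $L\to\infty$.
\end{proof}

\begin{prop}
\label{prop:window}
There exist $T,S,\overline\lambda>0$ with the following property. Let
$0<\lambda<\overline\lambda$, let $\tau_\pm\in[0,S]$, and let $u\in X$
satisfy
\begin{equation}
\label{eq:source}
F(u)=\lambda cu+\tau_+\chi_{G_+}-\tau_-\chi_{G_-}\,,\qquad
\lambda M_+(u)\leq T\,,\quad\lambda M_-(u)\leq T\,.
\end{equation}
Then $\lambda M_+(u)<T$ and $\tau_+<S$. If $G_-\neq\emptyset$, then also
$\lambda M_-(u)<T$ and $\tau_-<S$.
\end{prop}
\begin{proof}
In each component of $G_+$ and of $G_-$ choose a test function $\phi$
with $\int_\Omega c\phi^2\,dx>0$. Let $C_\phi$ be given by
Lemma~\ref{lem:local}, applied in the case of $G_-$ to the equation for
$-u$. Choose $T>0$, and then $S>0$, such that these finitely many $\phi$
all satisfy
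\[
T\int_\Omega c\phi^2\,dx>C_\phi\,,\qquad
S\int_\Omega\phi^2\,dx>C_\phi+(T+1)\int_\Omega|c|\phi^2\,dx\,.
\]
By symmetry we only discuss the sign $+$. If $\lambda\|u_0\|_\infty\leq1$,
then $|\lambda u|\leq T+1$, and Lemma~\ref{lem:local} gives $\tau_+<S$.

Suppose that \eqref{eq:source} has solutions $u_k$ with
$\lambda_k\to0^+$ and $\lambda_kM_+(u_k)=T$. The right hand sides are
bounded in $L^q(\Omega)$, so we may assume that $(u_k)$ is a blow-up
sequence. By Lemma~\ref{lem:component} and \eqref{eq:flat}, its source
satisfies $f\geq Tc$ a.e.\ on some component of $G_+$. Passing to the
limit in Lemma~\ref{lem:local} with the corresponding $\phi$, we get
$T\int_\Omega c\phi^2\,dx\leq C_\phi$, contrary to the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Let $0<\lambda<\min\{\overline\lambda,\sigma,T\}$ and
$R=\|u_0\|_\infty+T/\lambda+2$. We divide the solutions of \eqref{eq:P}
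with $\lambda M_\pm(u)\leq T$ into four sets:
\begin{align*}
Z^1&=\{M_+<1,\ M_-<1\}\,,& Z^2&=\{M_+\geq1,\ M_-<1\}\,,\\
Z^3&=\{M_+<1,\ M_-\geq1\}\,,& Z^4&=\{M_+\geq1,\ M_-\geq1\}\,.
\end{align*}
The set $Z^1=Y_\lambda$ has index $1$.

Apply Proposition~\ref{prop:cont} with
$g_t=\lambda c(x)s+tS\chi_{G_+}$, $\rho_+=T/\lambda$ and $\rho_-=1$. For
$u\in Z_t$, Proposition~\ref{prop:window} gives $M_+(u)<\rho_+$ and
$t<1$. On $\{u<u_0\}$ the negative part of $g_t(x,u)$ is at most
$\lambda|c|(1+\|u_0\|_\infty)$. So $M_-(u)<1$, by \eqref{eq:sigma} and
Proposition~\ref{prop:stab}$(a)$. We conclude that
$\ind(Z^1\cup Z^2)=0$, that is, $\ind(Z^2)=-1$.

Assume now that $G_-\neq\emptyset$. The same argument, with
$g_t=\lambda c(x)s-tS\chi_{G_-}$, $\rho_+=1$ and $\rho_-=T/\lambda$,
gives $\ind(Z^3)=-1$. Lastly, Proposition~\ref{prop:window} allows the
choice $g_t=\lambda c(x)s+tS\chi_{G_+}$ and $\rho_\pm=T/\lambda$, which
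gives
\[
0=\ind(Z^1\cup Z^2\cup Z^3\cup Z^4)=1-1-1+\ind(Z^4)\,.
\]
Each set $Z^i$ whose index has been computed is therefore nonempty, and
we pick $u_{\lambda,i}\in Z^i$. By \eqref{eq:gap}, whenever
$M_+(u_{\lambda,i})$ or $M_-(u_{\lambda,i})$ is at least $1$, it lies in
$[\sigma/\lambda,T/\lambda]$. This gives the stated estimates.
\end{proof}

%--------------------------------------------------------------------

\section{Proof of Theorem~\ref{thm:counter}}
We shall find, for each large $j$, a solution with a tall peak on the
$j$-th ball of $E$. The following lemma measures the influence of such a
peak. In this section $q=2n$ and
$d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{lem}
\label{lem:ball}
Let $B=B(x_0,r)$ with $B(x_0,2r)\subseteq\Omega$, and let
$\lambda,\tau\geq0$. Let $u\in X$ be continuous and nonnegative, with
$-\Delta u\geq\chi_B|\nabla u|^2+\lambda u+\tau$. Put
$\ell=\inf_{B(x_0,r/4)}u$. Then
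\[
\lambda\ell+\tau\leq C_*r^{-2}\,,\qquad
\int_B|\nabla u|^2\,dx\leq C_*r^{n-2}\ell\,,
\]
where $C_*$ depends only on $n$. Moreover, the means of $e^u$ on $B$ and
on $\partial B$ are at most $2^ne^\ell$.
\end{lem}
\begin{proof}
For $\phi\in C_c^\infty(B(x_0,r/4))$, the test function $\phi^2$ gives
$\int(\lambda u+\tau)\phi^2\,dx\leq\int|\nabla\phi|^2\,dx$. This proves
the first inequality. The function $u$ dominates the Green potential of
$\chi_B|\nabla u|^2$ in $B(x_0,2r)$. On $B\times B$ the Green function
is at least $r^{2-n}$ times a positive dimensional constant, which
proves the second inequality.

Finally, $e^u$ is superharmonic in $B$. So its means on $B$ and
$\partial B$ do not exceed its mean on $B(x_0,r/4)$. For each
$x\in B(x_0,r/4)$, the latter is at most $2^n$ times the mean on
$B(x,r/2)$, hence at most $2^ne^{u(x)}$.
\end{proof}

We carry out two constructions at once, labelled by $\kappa\in\{0,1\}$.
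Take pairwise disjoint open balls $N_i$, $i\geq1$. They are centered on
$\partial\Omega$ if $\kappa=1$, and contained in a fixed compact subset
of $\Omega$ if $\kappa=0$. Let $N_i'$ be the concentric ball of half the
radius. There are constants $C_i$ such that
\begin{equation}
\label{eq:linear}
\|\nabla u\|_{L^\infty(\Omega\cap N_i')}
\leq C_i\bigl(\|f_1\|_q+\|d\,f_2\|_1\bigr)
\end{equation}
whenever $u\in X$ solves $-\Delta u=\lambda u+f_1+f_2$, with
$0\leq\lambda\leq\Lambda_2$, $f_1\in L^q(\Omega)$, $f_2\in L^1(\Omega)$
and $f_2=0$ in $\Omega\cap N_i$. Indeed, the solution $\zeta\in X$ of
$-\Delta\zeta-\lambda\zeta=\operatorname{sign}u$ satisfies
$|\zeta|\leq Cd$. Using it as a test function, we get
$\|u\|_1\leq C\|d\,(f_1+f_2)\|_1$. Then \eqref{eq:linear} follows from
the local $W^{2,q}$-estimate in $\Omega\cap N_i$, up to $\partial\Omega$
(see \cite[Chapter~9]{GT}).

Put $C_0=\max\{3,\operatorname{diam}\Omega\}$ and
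\[
\Gamma=C_0C_*^2/\Lambda_1\,,\qquad
L_i=C_i\,(1+|\Omega|^{1/q}+\Gamma)\,.
\]
Only now we choose balls $B_i=B(x_i,r_i)$ such that
\[
r_i\leq1/i\,,\qquad B(x_i,2r_i)\subseteq\Omega\cap N_i'\,,\qquad
L_i^2|B_i|^{1/q}\leq2^{-i}\,,
\]
with $d(x_i)=2r_i$ if $\kappa=1$. Thus $d\leq C_0r_i^\kappa$ on $B_i$.
Let $E=\bigcup_iB_i$ and
\[
H_j(x,\xi)=\sum_{i\neq j}\chi_{B_i}(x)\min\{|\xi|^2,L_i^2\}\,,\qquad
\alpha=\sum_iL_i^2\chi_{B_i}\,,
\]
so that $0\leq H_j\leq\alpha$ and $\|\alpha\|_q\leq1$. For
$\lambda\in[0,\Lambda_2]$, $t\in[0,1]$ and $\tau\geq0$ we study the
truncated problem
\begin{equation}
\label{eq:trunc}
u\in X\,,\qquad
-\Delta u=\chi_{B_j}|\nabla u|^2
+t\,\bigl[\lambda u^++H_j(x,\nabla u)+1\bigr]+\tau\,.
\end{equation}
Its solutions are continuous and nonnegative. We apply
Section~\ref{sect:estimates} to it with $\mu=\chi_{B_j}$, $h=0$ and
$u_0=0$; the last two terms form an admissible family. Since $b=0$ and
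$\gamma=2$, the classes $\E(g)$ do not depend on $j$.

\begin{lem}
\label{lem:trunc}
Problem \eqref{eq:trunc} has the following properties:
\begin{enumerate}
\item[$(a)$]
there is $\rho_0>0$ such that, for every $\rho\geq\rho_0$ and every
sufficiently large $j$, no solution with $\tau=0$ has
$\|u\|_\infty=\rho$, whatever $t$ and $\lambda$ are;
\item[$(b)$]
for fixed $j$, fixed $\lambda\in{]0,\Lambda_2]}$ and $t=1$, the
solutions $(u,\tau)$ form a bounded subset of
$L^\infty(\Omega)\times\R$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ Let $V\in X$ solve $-\Delta V=\Lambda_2V+\alpha+1$, and put
$\rho_0=\|V\|_\infty+1$. Suppose that there are solutions $u_j$ with
$\|u_j\|_\infty=\rho$ for infinitely many $j$. By Lemmas~\ref{lem:exp}
and~\ref{lem:E}$(a)$, a subsequence converges weakly in $\W$ to some $u$
with $\|u\|_\infty=\rho$. By Lemma~\ref{lem:ball},
$\int_{B_j}|\nabla u_j|^2\,dx\leq C_*r_j^{n-2}\rho\to0$. Hence
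$-\Delta u\leq\Lambda_2u+\alpha+1$. Since $\Lambda_2<\lambda_1(\Omega)$,
this implies $0\leq u\leq V$, which is incompatible with
$\rho\geq\rho_0$.

$(b)$ By Lemma~\ref{lem:ball}, $\tau$ and $\ell$ are bounded, and $u$ is
bounded in $L^q(B_j)$ and in $L^q(\partial B_j)$. Let
$U=\Omega\setminus\overline{B_j}$, and let $v$ be the harmonic function
in $U$ with the same boundary values as $u$. As $v^q$ is subharmonic,
$\int_Uv^q\,dx\leq C\int_{\partial B_j}u^q\,dS$. Moreover
$u-v\in W^{1,2}_0(U)$ solves
\[
-\Delta(u-v)-\lambda(u-v)=\lambda v+H_j(x,\nabla u)+1+\tau\,,
\]
and $\lambda<\lambda_1(U)$. Therefore $u$ is bounded in $L^q(\Omega)$.
If a sequence of solutions were unbounded in $L^\infty(\Omega)$, by
Lemma~\ref{lem:plateau} a subsequence would tend to $+\infty$ on a set
of positive measure. The $L^q$-bound rules this out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $u$ solve \eqref{eq:trunc} with $t=1$ and $\tau=0$, and let $\ell$
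be its infimum on $B(x_j,r_j/4)$. We claim that $u$ is a positive
solution of \eqref{eq:P}, with $\mu=\chi_E$, provided that
\begin{equation}
\label{eq:free}
C_0C_*\,r_j^{n-2+\kappa}\,\ell\leq\Gamma\,.
\end{equation}
Indeed, by Lemma~\ref{lem:ball}, the function
$f_2=\chi_{B_j}|\nabla u|^2$ then satisfies $\|d\,f_2\|_1\leq\Gamma$. So
\eqref{eq:linear} gives $|\nabla u|\leq L_i$ in $B_i$ for every
$i\neq j$, and the truncation has no effect. Positivity follows from
$-\Delta u\geq1$.

Fix $\rho\geq\rho_0$ and take $j$ large. By Lemma~\ref{lem:trunc}$(a)$,
Proposition~\ref{prop:cont} applies to the parameter $t$, with
$\tau=0$, $\rho_\pm=\rho$ and any $R>\rho$. Hence, for $t=1$ and
$\tau=0$, the set of solutions with $\|u\|_\infty<\rho$ has index~$1$.
In particular it is nonempty, and its elements satisfy \eqref{eq:free}
when $j$ is large. For $\lambda=0$ this proves $(h_2)$.

Now let $\lambda\in{]0,\Lambda_2]}$. By Lemma~\ref{lem:trunc}$(b)$ there
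is $\rho'>\rho$ such that $\|u\|_\infty+\tau<\rho'$ for all solutions
with $t=1$. We use Proposition~\ref{prop:cont} again, with $\tau$
running from $0$ to $\rho'$, with $\rho_\pm=\rho'$ and $R=\rho'+1$. It
shows that the set of all solutions with $t=1$ and $\tau=0$ has
index~$0$. So one of them has $\|u\|_\infty\geq\rho$. By
Lemma~\ref{lem:ball} we have $\ell\leq C_*/(\lambda r_j^2)$, and
\eqref{eq:free} holds as soon as
\[
r_j^{\,n-4+\kappa}\leq\lambda/\Lambda_1\,.
\]
If $n-4+\kappa\geq0$, this is true for every $\lambda\geq\Lambda_1$. If
$n-4+\kappa>0$, it is true for every $\lambda>0$, once $j$ is large.
Since $\rho$ is arbitrary and $\overline E\subseteq\Omega$ for
$\kappa=0$, all the assertions are proved.
\end{proof}

\begin{rem}
\label{rem:souplet}
Under the additional hypothesis of \cite[Theorem~3]{So}, the bound does
hold in every dimension. Let $A=I$, $c\in L^\infty(\Omega)$,
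$\mu,c,h\geq0$ and assume \eqref{eq:ball}. Let $\omega\subseteq\Omega$
be $C^2$ domains such that $\mu\geq\eta$ in $\omega$ and $c=0$
outside~$\omega$. We may suppose that the ball $B$ in \eqref{eq:ball}
has closure in $\omega$. Let $u\geq0$ solve \eqref{eq:P}, with $\lambda$
in a compact subset of $]0,+\infty[$.

Lemma~\ref{lem:local} bounds $\inf_Bu$. On a bounded $C^2$ domain
containing $\overline B$, every nonnegative superharmonic function $v$
satisfies $\int v\,dx\leq C\inf_Bv$, by the Riesz representation and the
Hopf lemma for the Green function (compare \cite{Ar}). We apply this to
$u$ in $\Omega$ and to $e^{\eta u}$ in $\omega$. Thus $u$ is bounded in
$L^1(\Omega)$ and $\lambda cu+h$ is bounded in $L^q(\Omega)$. Now
Lemma~\ref{lem:plateau}, with $h$ moved to the right hand side and
$u_0=0$, shows that $u$ is bounded in $L^\infty(\Omega)$.
\end{rem}

%--------------------------------------------------------------------

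\end{document}
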